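\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\z}{\mathbf z}
\newcommand{\one}{\mathbf 1}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Prescribed complex eigenvalues]{Schr\"odinger operators with prescribed complex eigenvalues: the full range of exponents and optimal decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct complex potentials on $\R^d$, $d\ge2$, with a prescribed sequence of eigenvalues $\zeta_n$. The first result extends Cuenin's quantitative version of B\"ogli's example from $L^q$, $q>d$, to all $q>(d+1)/2$, under a weaker hypothesis. The second result concerns energies in a compact subset of $(0,\infty)$. There the exponent $p=q-d$ in the hypothesis $\sum|\im\zeta_n|^p<\infty$ can be replaced by any $p<\max\{1,\min(q-1,2q-d-1)\}$, and this threshold is optimal. The third result prescribes all non-real eigenvalues in a vertical strip, with multiplicities. For sequences in one half-strip we also find the optimal exponent of pointwise decay.
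\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}
B\"ogli \cite{B} showed that for $q>d$ the non-real eigenvalues of $H_V=-\Delta+V$ can accumulate everywhere on $[0,\infty)$, with $V$ arbitrarily small in $L^q(\R^d)$. Cuenin \cite[Theorem 1]{C} placed eigenvalues exponentially close to any sequence in a thin sector around $\R_+$ for which
\begin{equation}\label{old}
\sum_n|\zeta_n|^{d/2}|\im\zeta_n|^{q-d}\big|\log|\im\zeta_n/\zeta_n|\big|^d<\infty,\qquad q>d.
\end{equation}
His potential lies in $L^q$ and decays like a small power of $|x|$. It may have further eigenvalues. B\"ogli and Cuenin \cite{BC} later produced one prescribed eigenvalue with a potential supported on a tube, and deduced B\"ogli's qualitative theorem for $q>q_d:=(d+1)/2$. For $d/2<q\le q_d$, small potentials have only small eigenvalues \cite{F1}.

All these constructions spend one bump on each eigenvalue. Single bumps with many eigenvalues appear in \cite{BP,BPS}, but their positions cannot be chosen. Hansmann \cite{H} prescribes whole spectra for abstract rank-one perturbations, where the unperturbed operator is also at one's disposal. Here we construct bumps with nearly the largest possible number of eigenvalues, each of which can be moved independently. Throughout, $d\ge2$.

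\subsection{The full range of exponents}
Fix $\epsilon_0>0$ and let $\Sigma_0=\{z:0<|\im z|\le\epsilon_0\re z\}$. For $\lambda,t\in2^{\mathbb Z}$ put
\[
N(\lambda,t)=\sup_{E\in\R}\#\{n:\ \tfrac\lambda2<\re\zeta_n\le\lambda,\ \tfrac t2<|\im\zeta_n|\le t,\ |\re\zeta_n-E|\le t\}.
\]

\begin{theorem}\label{t1}
Let $q>q_d$ and $\eps,\gamma>0$. Let $(\zeta_n)\subset\Sigma_0$ satisfy, with $\tau=t/\lambda$,
\[
S:=\sum_{\lambda,t}\lambda^{q-\frac d2}\tau^{q-\eps}\big(N(\lambda,t)^{\frac12}\tau^{-q_d}+N(\lambda,t)\tau^{-1}\big)<\infty .
\]
Then there is a bounded potential $V$ with the following properties.
\begin{enumerate}
\item[a)] For each $n$, $H_V$ has an eigenvalue $z_n$ with $|z_n-\zeta_n|\le\exp(-|\im\zeta_n|^{-\gamma})$.
\item[b)] $\|V\|_{L^q}^q\le C(d,q,\eps,\epsilon_0)\,S$.
\item[c)] $V(x)=O(\langle x\rangle^{-\beta})$ for some $\beta>0$ independent of the sequence.
\end{enumerate}
If c) is weakened to $V(x)\to0$, one can achieve $z_n=\zeta_n$ for all $n$.
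\end{theorem}

\begin{remark}
(i) For $\eps\le1/2$, $S$ is bounded by a multiple of the sum in \eqref{old}, even without the logarithm. The sequence may tend to $0$ or to $\infty$.

\noindent(ii) For given $\lambda,t$ only the fullest box of side $t$ enters $S$. Filling the other boxes costs nothing.
\end{remark}

\subsection{The optimal summability exponent}
From now on $I\subset(0,\infty)$ is a compact interval, and
\[
a(q)=\min(q-1,\,2q-d-1),\qquad p(q)=\max(1,a(q)).
\]

\begin{theorem}\label{t2}
Let $q>q_d$ and $0<p<p(q)$. For every non-real sequence with $\re\zeta_n\in I$ and $\sum|\im\zeta_n|^p<\infty$ the conclusions of Theorem \ref{t1} hold, with b) replaced by $V\in L^q$. For every $p>p(q)$ there is such a sequence for which no $V\in L^q$ satisfies a).
\end{theorem}

\subsection{Absence of other eigenvalues and optimal decay}
For sequences with $\re\zeta_n\in I$ let $N(t)=\max_\lambda N(\lambda,t)$. Eigenvalues are counted with algebraic multiplicity.

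\begin{theorem}\label{t3}
Let $\alpha\ge0$, $a(q)>\alpha$ and $0<\beta<\min(1,\frac d{1+\alpha})$. There is $t_0>0$ such that the following hold for every sequence with $\re\zeta_n\in I$, $0<|\im\zeta_n|\le t_0$ and $N(t)\le t^{-\alpha}$.
\begin{enumerate}
\item[(i)] There is a polynomially decaying $V\in L^q$ such that the non-real eigenvalues of $H_V$ in $I+i\R$ are exactly the $\zeta_n$.
\item[(ii)] If all $\im\zeta_n>0$, there is $V$ with $|V(x)|\le\langle x\rangle^{-\beta}$ such that the eigenvalues of $H_V$ in $I+i(0,\infty)$ are exactly the $\zeta_n$.
\end{enumerate}
\end{theorem}

Together with Proposition \ref{nec} below, this gives the critical exponents of individual sequences.

\begin{corollary}
Let $\re\zeta_n\in I$, $0\ne\im\zeta_n\to0$, and assume that
\[
\alpha=\limsup_{t\to0}\frac{\log N(t)}{\log(1/t)}\in(1,\infty).
\]
Consider the potentials having all but finitely many $\zeta_n$ as eigenvalues. The infimum of the $q>q_d$ for which one of them lies in $L^q$ is $\max(1+\alpha,\frac{d+1+\alpha}2)$. If all $\im\zeta_n>0$, the supremum of the $\beta$ for which one of them is $O(\langle x\rangle^{-\beta})$ is $\min(1,\frac d{1+\alpha})$.
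\end{corollary}

\begin{remark}
(i) The threshold $a(q)=\alpha$ is also optimal for $\alpha\le1$. Put about $t^{-\alpha}$ points in every box, and use that $\sum|\im z|^{2q-d+\eps}$, taken over the eigenvalues in $I+i\R$, is finite \cite[Theorem 1.2]{F3}.

\noindent(ii) We do not treat the endpoint exponents, the case $d=1$, or the critical exponents of individual sequences with $\alpha\le1$. Theorem \ref{t3} says nothing about eigenvalues outside the stated regions.
\end{remark}

Our main bump is a resonator made of a smooth amplifying region and several very weak oscillating potentials, which act as mirrors. Its shape interpolates between a ball and the tube of \cite{BC}. Waves of many momenta share the amplifier. They do not interact, because their transversal momenta lie in a set without three-term progressions \cite{Be}. Such sets remove cross terms in a similar way in \cite{CW}. Exact eigenvalues come from a degree argument, as in the inverse eigenvalue problem for matrices \cite{Al}.

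\subsection*{Notation}
We write $R_0(z)=(-\Delta-z)^{-1}$, $D=-i\nabla$ and $e_\xi(x)=e^{i\xi\cdot x}$. Schatten norms are denoted by $\|\cdot\|_r$ and discs by $D(z,r)$. Constants $c,C$ may change from line to line.

\section{Definitions and preliminaries}

\subsection{Characteristic values}
Let $F(z)$ be holomorphic, with $F(z)-1$ compact. Its characteristic values are the points where it is not invertible, counted with multiplicity \cite[Chapter XI]{GGK}. Invertible holomorphic factors do not change them. If $V$ is bounded and supported in a bounded set $Q$, the non-real eigenvalues of $H_V$ are the characteristic values of $1+VR_0(z)$ on $L^2(Q)$. The same holds with a bounded background potential, on its resolvent set. By the operator Rouch\'e theorem, $F$ and $F+G$ have equally many characteristic values in a bounded domain if $\|F^{-1}G\|<1$ on its boundary.

\subsection{Determinants}
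Let $BS(z)=|V|^{1/2}R_0(z)V^{1/2}$, where $V^{1/2}=V/|V|^{1/2}$. For $q>q_d$, \cite[Proposition 2.1]{F3} and the Kato--Seiler--Simon inequality \cite[Theorem 4.1]{S} give
\begin{equation}\label{sch}
\|BS(z)\|_{2q}^{2q}\lesssim\frac{\|V\|_{L^q}^{2q}}{|z|\,|\im z|^{2q-d-1}},\qquad
\|BS(z)\|_q^q\lesssim\frac{|z|^{\frac d2-1}\|V\|_{L^q}^q}{|\im z|^{q-1}}.
\end{equation}
With $n=\lceil r\rceil$ we have \cite[Chapter 9]{S}, \cite[Section 3]{F3}
\begin{equation}\label{det}
\begin{gathered}
\log|{\det}_n(1+A)|\le C\|A\|_r^r,\\
|{\det}_n(1+A)-{\det}_n(1+A')|\le\|A-A'\|_n\,e^{C(1+\|A\|_n+\|A'\|_n)^n}.
\end{gathered}
\end{equation}
The non-real zeros of $\det_n(1+BS(z))$ are the non-real eigenvalues of $H_V$.

\subsection{Elementary bumps}\label{elem}
Let $\zeta\notin[0,\infty)$. The Green function $G$ of $-\Delta-\zeta$ is radial and has no zeros. Let $\chi$ be smooth and radial, zero near $0$ and one for $|x|\ge1$. Put $\psi=\exp(\chi\log G)$. Then $V=\zeta+\Delta\psi/\psi$ is supported in the unit ball and $H_V\psi=\zeta\psi$. The potential is bounded locally uniformly in $\zeta$.

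\section{Universal bounds}
The next argument is of a classical type, cf.\ \cite{HK}.

\begin{proposition}\label{nec}
Form $N(t)$ from the eigenvalues of $H_V$ in $I+i\R$. Then $N(t)=O(t^{-\alpha})$ as $t\to0$ in each of the following cases:
\begin{enumerate}
\item[(i)] $V\in L^q$, $q>q_d$ and $\alpha>p(q)$;
\item[(ii)] $V=O(\langle x\rangle^{-\beta})$, $0<\beta\le1$ and $\alpha>d/\beta-1$;
\item[(iii)] $V=O(\langle x\rangle^{-\beta})$, $\beta>1$ and $\alpha>1$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $E\in I$, the map $\omega=(-i(z-E))^{-\alpha}$ takes the wedge $|\arg(z-E)-\frac\pi2|<\frac\pi{2\alpha}$ onto $\re\omega>0$. In the wedge, $\im z\asymp|z-E|$ and $|z|\gtrsim1$.

In case (i), \eqref{sch} and \eqref{det} provide a determinant $f$ with $\log|f|\le C(1+|\omega|^\theta)$, where $\theta=a(q)/\alpha<1$. Moreover $|f(E+iT)|\ge\frac12$ for a fixed large $T$. The function $fe^{-C'(1+\omega^\theta)}$ is bounded by one, so Jensen's inequality gives
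\[
\sum_j\frac{\re\omega_j}{|\omega_j+T^{-\alpha}|^2}\le C
\]
for its zeros, uniformly in $E$. Each zero with $t/2<\im z\le t$ and $|\re z-E|\le ct$ contributes at least $ct^\alpha$. The lower half-plane is treated in the same way. This proves (i), and (ii) follows by letting $q\downarrow d/\beta$.

In case (iii) let $\frac12<s<\frac\beta2$. The operator $\langle D\rangle^2\langle x\rangle^{-s}R_0(z)\langle x\rangle^{-s}$ is uniformly bounded in the wedge \cite{Ag}, and $\langle x\rangle^{s-\beta/2}\langle D\rangle^{-2}$ lies in a Schatten class. So the argument applies with $\theta=0$.
\end{proof}

\section{From bumps to sparse potentials}

\subsection{Two families of bumps}
The next two propositions are proved in Section \ref{mirror}. Their analogues for the lower half-plane follow by conjugation.

\begin{proposition}\label{p1}
Let $\eps>0$, $C_0\ge4$, $L\ge d+3$, and let $t>0$ be small in terms of these. Let $(E_j)_{j\in J}$ be a finite family in $[\frac12,1]$, with at most $N\ge1$ members in any interval of length $2t$. Then $J$ splits into $O(t^{-\eps}(1+Nt^{d-1}))$ sets $J_b$ of size $O(t^{-d})$ with the following property. For each $b$ there are an ellipsoid $Q_b\subset B(0,C/t)$ and potentials $V_b(\z)$, depending continuously in $L^\infty$ on
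\[
\z=(z_j)_{j\in J_b},\qquad|z_j-E_j|\le4t,\quad\im z_j\ge t/4,
\]
such that:
\begin{enumerate}
\item[(i)] $|V_b|\le Ct\log(1/t)\one_{Q_b}$ and $\sum_b|Q_b|\le Ct^{-\eps}(N^{1/2}t^{-q_d}+Nt^{-1})$.
\item[(ii)] Each component of $\cO=\bigcup_{j\in J_b}D(z_j,t^L)$ contains as many eigenvalues of $H_{V_b}$ as points $z_j$. For non-real $z\notin\cO$ with $C_0^{-1}\le\re z\le C_0$ we have $\|(1+V_bR_0(z))^{-1}\|\le t^{-C}$ on $L^2(Q_b)$.
\end{enumerate}
The constants depend only on $d,\eps,C_0,L$.
\end{proposition}

\begin{proposition}\label{p2}
Let $0<p<1$ and $q>q_d$. There are $c,C>0$ such that the following holds for small $t$. Any set of at most $t^{-p}$ points in $I+i(t/2,t]$ splits into subsets $Z_b\subset\sigma(H_{V_b})$, where $\supp V_b\subset B(0,t^{-C})$, $\|V_b\|_{L^\infty}\le t^c$ and $\sum_b\|V_b\|_{L^q}^q\le t^c$.
\end{proposition}

\subsection{Gluing}

\begin{lemma}\label{exact}
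Let $V,W$ be bounded and compactly supported in an open ball $B$. Let $Z$ be a finite set of non-real eigenvalues of $H_V$ or $H_W$. For large $|y|$ there is $X_y\in L^\infty(B\cup(B+y))$, with $\|X_y\|_{L^\infty}\to0$, such that $Z\subset\sigma(H_{V+W(\cdot-y)+X_y})$.
\end{lemma}

\begin{proof}
Let $H=H_{V+W(\cdot-y)+X}$, $s_\zeta(X)=\inf_{\|u\|=1}\|(H-\zeta)u\|$ and $s=\max_{\zeta\in Z}s_\zeta$. Then $\delta:=s(0)^{1/2}\to0$ as $|y|\to\infty$. Ekeland's principle \cite{E} gives $X=X_y$ with $\|X\|_{L^\infty}\le\delta$, $s(X)\le\delta^2$ and
\begin{equation}\label{ek}
s(X+Y)\ge s(X)-\delta\|Y\|_{L^\infty}\quad\text{for all }Y\in L^\infty(B\cup(B+y)).
\end{equation}

Suppose that $s(X)>0$ along a sequence $y\to\infty$. The antilinear map $u\mapsto\overline{(H-\zeta)u}$ has square $(H-\zeta)^*(H-\zeta)$, whose essential spectrum stays away from zero. Hence there are unit vectors with $(H-\zeta)u_\zeta=s_\zeta\overline{u_\zeta}$. They are bounded in $H^2$, and $u_\zeta=-R_0(\zeta)(V+W(\cdot-y))u_\zeta+o(1)$. By Rellich's theorem, along a subsequence,
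\[
u_\zeta=u'_\zeta+u''_\zeta(\cdot-y)+o(1)\quad\text{in }L^2,
\]
where $u'_\zeta\in\ker(H_V-\zeta)$ and $u''_\zeta\in\ker(H_W-\zeta)$ are not both zero.

Squares of eigenfunctions of $H_V$ with distinct non-real eigenvalues are linearly independent on $B$. Indeed, a relation extends to the exterior of $B$ by analyticity. There
\[
u(r\omega)=r^{-\frac{d-1}2}e^{i\sqrt\zeta r}(F(\omega)+o(1)),\qquad\im\sqrt\zeta>0,
\]
and $F\not\equiv0$ by expansion in spherical harmonics and unique continuation. The terms of slowest decay have distinct frequencies and cannot cancel. The same applies to $H_W$.

Consequently there are uniformly bounded $Y$ with $\int Yu_\zeta^2=-1$ for all $\zeta\in Z$. Testing with $u_\zeta$ gives $s(X+\epsilon Y)\le s(X)-\epsilon+o(\epsilon)$ as $\epsilon\downarrow0$. This contradicts \eqref{ek} for large $|y|$.
\end{proof}

The proof of a) in the next lemma follows the strategy of \cite{C}.

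\begin{lemma}\label{glue}
Let $q>q_d$ and $t_b\in(0,\frac12]$. Let $Z_b$ be finite sets of eigenvalues $\zeta$ of $H_{V_b}$ with $|\im\zeta|\asymp t_b$. Assume that $S':=\sum\|V_b\|_{L^q}^q<\infty$ and $\|V_b\|_{L^\infty}=O(t_b^c)$. Assume also that $\max_{Z_b}|\zeta|$, $\operatorname{diam}\supp V_b$ and $\#\{b':t_{b'}\ge t_b\}$ are $O(t_b^{-C})$. Then the conclusions of Theorem \ref{t1} hold for $\bigcup Z_b$, with $\|V\|_{L^q}^q\le2S'$ and $\beta=\beta(d,q,\gamma,c,C)$.
\end{lemma}

\begin{proof}
Order the bumps by decreasing $t_b$. Arrange them along a line, with a gap $C_1t_b^{-\Gamma}$ in front of bump $b$, and let $V$ be their sum. Then b) and c) hold.

Let $\zeta\in Z_b$, say with $\im\zeta>0$, and put $t=t_b$ and $f=\det_{\lceil2q\rceil}(1+BS)$. The constants below do not depend on $b,C_1,\Gamma$. By \eqref{sch} and \eqref{det}, $\log|f(z)|\le Ct^{-C}$ for $\im z\ge\frac12\im\zeta$, and $|f|\ge\frac12$ on a fixed line $\im z=T$, with $T$ large.

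There is a unit vector $\varphi$, supported on bump $b$, such that $(1+BS(\zeta))\varphi$ vanishes on that bump. The Green function decays at the rate $\im\sqrt\zeta\ge ct^C$, so
\[
\|(1+BS(\zeta))\varphi\|\le Ct^{-C}\exp(-cC_1t^{C-\Gamma}).
\]
A rank-one perturbation of this size makes $1+BS(\zeta)$ singular. By \eqref{det},
\[
\log|f(\zeta)|\le-cC_1t^{C-\Gamma}+Ct^{-C}.
\]
If a) failed, Lemma \ref{lower} on $D(\re\zeta+iT,\,T-\frac12\im\zeta)$ would give $\log|f(\zeta)|\ge-Ct^{-C-\gamma}$. This is impossible for large $\Gamma$ and $C_1$.

For exact eigenvalues, add the bumps one at a time by Lemma \ref{exact}. Keep them disjoint, and make the corrections summably small in $L^q\cap L^\infty$. The potentials converge uniformly, so every $\zeta$ stays in the spectrum.
\end{proof}

\subsection{Proof of Theorem \ref{t1}}
Group the $\zeta_n$ according to $\lambda$, $t$ and the sign of $\im\zeta_n$, and scale each group to $\lambda=1$. If $\tau$ is small, apply Proposition \ref{p1} with $E_j=\re\zeta_j$ and $\eps/2$. By Lemma \ref{tune} with $\nu=d+1$, the parameters of each bump can be chosen so that the $\zeta_j$, $j\in J_b$, are eigenvalues. If $\tau$ is not small, use one elementary bump for each point. After scaling back, $\sum\|V_b\|_{L^q}^q\lesssim S$.

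For each non-empty group we have $t\lesssim\lambda$ and $\lambda^{1/2}t^{q-q_d}N(\lambda,t)^{1/2}\lesssim S$. Hence $t$ is bounded, and $\lambda$ and $N(\lambda,t)$ are $O(t^{-C})$. Lemma \ref{glue} therefore applies with $t_b=\min(t,\frac12)$. \qed

\subsection{Proof of Theorem \ref{t2}}
There are $O(t^{-p})$ points with $|\im\zeta_n|\asymp t$. If $p<a(q)$, then $S<\infty$ for small $\eps$, and Theorem \ref{t1} applies. If $p<1$, use Proposition \ref{p2} with a slightly larger $p$ for small $t$, and elementary bumps for the finitely many other points. Then apply Lemma \ref{glue}.

If $p(q)<\alpha<p$, fix $E$ in the interior of $I$. For each $t=2^{-k}$ take $\lfloor t^{-\alpha}\rfloor$ equally spaced points on $E+i[0.6t,0.9t]$. The eigenvalues in a) would be distinct for large $n$, contrary to Proposition \ref{nec}. \qed

\subsection{Proof of Theorem \ref{t3}}
Group the points as in the proof of Theorem \ref{t1}; now $\lambda\asymp1$. Let $L$ be given by Lemma \ref{tune} for $\nu=\alpha+d$. Apply Proposition \ref{p1} with $L+1$, a small $\eps$, and $C_0$ so large that (ii) covers real parts in a neighbourhood $I'$ of $I$. Write $t_b$ for the value of $t$ belonging to bump $b$. We keep the names $Q_b,V_b$ after translation.

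In case (i) put $\theta=0$ and $H_*=-\Delta$, and arrange the bumps as in Lemma \ref{glue}. The total potential decays polynomially. It lies in $L^q$ because $a(q)>\alpha$.

In case (ii) put $\theta=1$. Surround $Q_b$ by a concentric ball $\widetilde Q_b$ of radius $t_b^{-1-\eps}$. There are $O(t^{-\eps}(1+t^{d-1-\alpha}))$ balls with $t_b=t$. They fit disjointly into the annulus $r_t<|x|<2r_t$, where
\[
r_t=Ct^{-2\eps-\max(1,(1+\alpha)/d)}.
\]
These annuli are disjoint. Put $W=\sum_bt_b\one_{\widetilde Q_b}$ and $H_*=-\Delta-iW$. For small $\eps$ and $t_0$ we have $W+\sum|V_b|\le\langle x\rangle^{-\beta}$.

Let $\re z\in I'$ and $0<|\im z|\le1$, with $\im z>0$ in case (ii). Put $R_*=(H_*-z)^{-1}$. We claim that, for any given $M$,
\begin{equation}\label{dec}
\|\one_{Q_b}\big(R_*-\delta_{bb'}R_0(z+i\theta t_b)\big)\one_{Q_{b'}}\|\le C(t_bt_{b'})^M .
\end{equation}
In case (i) this holds for large $\Gamma$, since the Green function is $O(|x|^{-1/2})$ at infinity. In case (ii), taking imaginary parts gives $\|W^{1/2}R_*W^{1/2}\|\le1$. Let $\chi$ be a cutoff in $\widetilde Q_b$, equal to one on the ball of half the radius. Then
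\[
\chi R_*=R_0(z+it_b)\big(\chi-[\Delta,\chi]R_*\big),\qquad
\|\one_{Q_b}R_0(z+it_b)[\Delta,\chi]\|\le Ce^{-ct_b^{-\eps}}.
\]
So the left side of \eqref{dec} is at most $C(t_bt_{b'})^{-1/2}e^{-ct_b^{-\eps}}$. By transposition the same bound holds with $b$ and $b'$ exchanged. This proves \eqref{dec}.

Keep only the bumps with $t_b\ge2^{-k}$, and put $H(\z)=H_*+\sum_bV_b((z_j+i\theta t_b)_{j\in J_b})$. On $\bigoplus L^2(Q_b)$ compare
\[
1+\sum_bV_bR_*\qquad\text{with}\qquad\bigoplus_b\big(1+V_bR_0(z+i\theta t_b)\big).
\]
Outside $\cO=\bigcup D(z_j,|\im\zeta_j|^L)$ the relative error is at most $C\sum_{b,b'}t_b^{-C}(t_bt_{b'})^M$. This is less than $1$ for large $M$ and small $t_0$, uniformly in $k$. Thus all eigenvalues of $H(\z)$ in the region considered lie in $\cO$, and each component contains as many of them as points $z_j$. There are none with $|\im z|>1$, since the potential is bounded by one. Lemma \ref{tune} gives $\z$ for which the eigenvalues are exactly the retained $\zeta_j$.

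Finally let $k\to\infty$ along a subsequence on which every $z_j$ converges. The potentials converge uniformly. Hence the Riesz projections converge, and the theorem follows. \qed

\section{Complex mirror potentials}\label{mirror}

\subsection{Geometrical optics}
Fix $0<\sigma\le\frac1{10}$ and $C_0\ge4d$. Let $h$ be small, $h_1=h$ and $h_2=\dots=h_d=\hbar\in[h,h^{4\sigma}]$. Put
\begin{gather*}
P(\xi)=\tfrac12\sum h_i\xi_i^2,\qquad v(\xi)=\nabla P(\xi),\qquad\xi_*=(1/h_i)_{i=1}^d,\qquad E_*=P(\xi_*)\asymp1/h,\\
\ell=\log(1/h),\qquad\rho=h^{-\sigma/(2d)},\qquad
\Omega=\{z:C_0^{-1}\le h\re z\le C_0,\ 0<|\im z|\le1/h\}.
\end{gather*}
Let $\Omega_\pm$ be the two halves of $\Omega$. In this section $P=P(D)$ and $R_0=(P-z)^{-1}$. The substitution $X_i=x_i\sqrt{2/(\mu h_i)}$ turns $\mu P$ into $-\Delta_X$. With $\mu=h$, the limiting absorption principle \cite{Ag} gives
\begin{equation}\label{lap}
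\|\langle x\rangle^{-1}R_0\langle x\rangle^{-1}\|\lesssim h^{-1},\qquad z\in\Omega .
\end{equation}

We call a quantity \emph{tempered} if it is $O(h^{-C})$ for some $C$, and \emph{negligible} if it is $O(h^M)$ for all $M$. The sign $\equiv$ means equality up to a negligible term. An \emph{amplitude} is a function with $|\partial^\alpha f|\le C_\alpha h^{-C}\ell^{|\alpha|}$, and $\xi$ is the \emph{carrier} of $e_\xi f$. Estimates are uniform in $z$, $\hbar$ and the parameters of the potentials. They are also uniform in $|\xi|\le h^{-M}$ for each fixed $M$. Asymptotic series are truncated at an order tending slowly to infinity.

We say that $\xi$ is \emph{on shell} if $|z-P(\xi)|\le\rho(1+|v(\xi)|)$. Since $2hP\le|v|^2\le2\hbar P$, this implies $|v(\xi)|\ge c$ and $|\xi|\lesssim1/h$.

Fix a large ball $Q$ centred at $0$, a function $0\le u\in C_c^\infty(Q)$ and $K\in\R$. The amplifier is $U=iK\ell u$. Define
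\[
G_{v,s}f(x)=i\int_0^\infty e^{irs}f(x-rv)\,dr,\qquad\phi(x)=K\ell\int_0^\infty u(x-rv)\,dr .
\]

\begin{lemma}\label{wkb}
For $z\in\Omega_+$ the operator $1+UR_0$ has a tempered inverse on $L^2(Q)$. Put $R=R_0(1+UR_0)^{-1}$. For each amplitude $f$ supported in $Q$ there is an amplitude $\tilde f$ with $R(e_\xi f)\equiv e_\xi\tilde f$ on $Q$. With $v=v(\xi)$ and $s=z-P(\xi)$, it can be chosen as follows.
\begin{enumerate}
\item[(a)] If $\xi$ is off shell, then $\supp\tilde f\subset\supp f$.
\item[(b)] If $|v|\ge c$, then $\supp\tilde f\subset\supp f+[0,\infty)v$ and
\[
\tilde f\sim e^\phi\sum_{n\ge0}\big(-G_{v,s}\,e^{-\phi}Pe^\phi\big)^nG_{v,s}\,e^{-\phi}f .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We have $e_{-\xi}(P+U-z)e_\xi=v\cdot D+U+P-s$. In case (a) take $\tilde f\sim-\sum s^{-n-1}(v\cdot D+U+P)^nf$, where each step gains $O(\ell/\rho)$. In case (b) note that $e^{-\phi}(v\cdot D+U)e^\phi=v\cdot D$ and $(v\cdot D-s)G_{v,s}=1$, so each step gains $O(\hbar\ell^2)$. In both cases $(P+U-z)e_\xi\tilde f\equiv e_\xi f$ on $3Q$.

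Let $\chi\in C_c^\infty(3Q)$ equal one on $2Q$, and write $[P,\chi]e_\xi\tilde f=e_\xi f_1$. We claim that $R_0e_\xi f_1\equiv0$ on $Q$. In case (a), $f_1=0$. In case (b), convexity of $r\mapsto|y+rv|$ gives $|y+rv-x|\gtrsim1+r$ for $y\in\supp f_1$, $x\in Q$ and $r\ge0$. Let $\vartheta\in C_c^\infty$ equal one near zero. By \eqref{lap} we may replace $f_1$ by $\vartheta(D/\rho)f_1$. Write $R_0=i\int_0^\infty e^{ir(z-P)}dr$. The kernel of $e^{-irP}\vartheta((D-\xi)/\rho)$ is an oscillatory integral whose phase has gradient $x-y-rv+O(r\hbar\rho)$. Integration by parts bounds it by $C_M(\rho(1+r))^{-M}$ for every $M$. This proves the claim.

Applying $R_0$ to the equation for $\chi e_\xi\tilde f$ now gives, on $Q$,
\begin{equation}\label{par}
R_0e_\xi(f-U\tilde f)\equiv e_\xi\tilde f,\qquad(1+UR_0)e_\xi(f-U\tilde f)\equiv e_\xi f .
\end{equation}
Let $F\in L^2(Q)$ be a unit vector. By \eqref{lap} and elliptic regularity, $UR_0F$ is tempered in $H^2$. Up to $O(h)$ it is therefore a tempered superposition of functions $e_\xi\psi$, with $\psi$ a fixed cutoff and $|\xi|\le h^{-M}$. By \eqref{par} there is a tempered $X$ with $(1+UR_0)X=UR_0F+O(h)$. Thus $(1+UR_0)(F-X)=F+O(h)$. Iteration gives surjectivity with a tempered bound, and injectivity follows because the index is zero. Now \eqref{par} gives the formula for $R$.
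\end{proof}

For $\psi\in C_c^\infty(Q)$ the operator $R\psi=(1-RU)R_0\psi$ is tempered from $H^{-2}$ to $L^2(Q)$. So for $T=T'R\psi$ with $T'$ tempered we have
\begin{equation}\label{sup}
\|T\one_X(D)\|\lesssim|X|^{1/2}\sup_{\xi\in X}\|Te_\xi\|,\qquad\|T\one(|D|>h^{-M})\|\lesssim h^{2M-C}.
\end{equation}
In particular, $T$ is negligible if all $Te_\xi$ are.

\subsection{The resonator}
For $0\le m<d$ let $S_m$ change the signs of the coordinates $2,\dots,m+1$, and put $\omega_m=S_m(1,\dots,1)$. These vectors have determinant $\pm2^{d-1}$. Hence the points $x^m=\omega_0+\dots+\omega_{m-1}$, $0\le m\le d$, are the vertices of a simplex, which we take to lie well inside $Q$. The first coordinate of $x^m$ is $m$.

Choose $u$ supported near the midpoint of $[x^0,x^1]$, away from all other edges, with $\int_\R u(x+r\omega_0)\,dr=1$ for $x$ near $0$. Let $\delta$ be a small constant. For $0<m<d$ let $B_m=B(x^m,\delta)$. Let $B_0,B_d$ be much smaller balls around $x^0,x^d$. Choose non-zero cutoffs $0\le\chi_m,\psi_m\in C_c^\infty(B_m)$ with $\psi_m=1$ on $\supp\chi_m$. For $0<m<d$ we require $\chi_m=1$ at the $m$-th corner of every broken line from $B_0$ to $B_d$ with successive directions $\omega_0,\dots,\omega_{d-1}$.

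Unless $\{k,m\}=\{0,1\}$, the convex hull of $B_k\cup B_m$ misses $\supp u$. The expansions of Lemma \ref{wkb} then agree there with those for $K=0$. Thus
\begin{equation}\label{free}
\psi_kR\psi_m\equiv\psi_kR_0\psi_m=O(h^{-1})\qquad\text{if }\{k,m\}\ne\{0,1\}.
\end{equation}

By Behrend's theorem \cite{Be}, $\{1,\dots,n\}$ has a subset of size $\gtrsim n^{1-\sigma}$ in which $b+b'=2b''$ implies $b=b'=b''$. Take $n=\lfloor h^{2\sigma}/\hbar\rfloor$, multiply the subset by $h^{-\sigma}$ and add $1/\hbar$. The resulting set $A$ satisfies $|A|\gtrsim h^{3\sigma}/\hbar$ and $\hbar A\subset[1,1+h^\sigma]$. For $b,b',b''\in A$,
\begin{equation}\label{ap}
b+b'=2b''+O(\rho)\quad\Longrightarrow\quad b=b'=b''.
\end{equation}

Consider a family $(E_j,\xi_j')_{j\in J}$ with $|E_j-E_*|\le h^{\sigma-1}$ and $\xi_j'\in A^{d-1}$. We assume that $|E_j-E_k|\ge h^{-\sigma}$ whenever $j\ne k$ and $\xi_j'=\xi_k'$. Then $|J|\le h^{-d}$. Complete $\xi_j'$ to $\xi_j=(\xi_{j,1},\xi_j')$ by requiring $P(\xi_j)=E_j$ and $\xi_{j,1}>0$. Then $v(\xi_j)=\omega_0+O(h^\sigma)$, and distinct $\xi_j$ are $\gtrsim h^{-\sigma}$ apart.

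Take $K=8d^2$, $g=h^{-K}$ and $\eta=h^{8d}$, so that $\eta^{2d}g^2=1$. With bounded parameters $w_j\in\C$, define the mirrors
\begin{gather*}
V_0=\eta\chi_0\sum_{j}w_je_{2\xi_j},\qquad V_d=\eta\chi_d\sum_je_{-2S_{d-1}\xi_j},\\
V_m=\eta\chi_m\sum_{b\in A}e^{-2ibx_{m+1}}\quad(0<m<d).
\end{gather*}
Then $V_m=O(h^{7d})$, and $V=U+\sum V_m$ satisfies $|V|\lesssim\ell\one_Q$.

\begin{lemma}\label{res}
There is $c_0>0$ such that the following holds for $L>d$ and small $h$. Given points $z_j$ with $|z_j-E_j|\le c_0$ and $\im z_j\ge c_0/16$, one can choose $w$, bounded and continuous in $\z$, with two properties. First, $1+VR_0$ has a tempered inverse on $L^2(Q)$ for $z\in\Omega$ outside $\bigcup D(z_j,h^L)$. Second, each component of this union contains as many characteristic values as points $z_j$.
\end{lemma}

\begin{proof}
Both properties are unaffected by holomorphic factors that are tempered together with their inverses. By Rouch\'e's theorem they are also stable under negligible holomorphic perturbations.

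\emph{Step 1: multiple scattering.} By \eqref{free} the series $T_m=V_m-V_mRV_m+\cdots$ converges with ratio $O(h)$, and $T_m=O(h^{7d})$. Put $V'=\sum V_m$, $\psi=\sum\psi_m$ and $\cT=\sum_{m\ne k}T_mR\psi_k$. Then
\[
1+VR_0=\big(1+V'R(1-\psi)\big)\Big(1+\sum_mV_mR\psi_m\Big)(1+\cT)(1+UR_0).
\]
The first factor is unipotent and the second is close to $1$. It remains to study $1+\cT$ on $\bigoplus L^2(B_m)$.

\emph{Step 2: a selection rule.} Read the indices $-1$ and $d+1$ as $1$ and $d-1$. We claim that for $z\in\Omega_+$ and $k,k'\ne m$,
\begin{equation}\label{sel}
\psi_{k'}RT_mR\psi_k\equiv0\quad\text{unless}\quad\{k,k'\}=\{m-1,m+1\}.
\end{equation}
Apply the operator to $e_\xi$, and consider the part of $T_m$ of order $n\ge1$. By Lemma \ref{wkb} it gives a tempered number of terms $e_{\xi'}f$. A term is negligible unless $\xi,\xi'$ are on shell and
\[
v(\xi)=r(x^m-x^k+O(\delta)),\qquad v(\xi')=r'(x^{k'}-x^m+O(\delta)),\qquad r,r'>0.
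\]
The vertices have distinct first coordinates, so $P(\xi)\asymp r^2/h$. Hence $r\asymp1$, and likewise $r'\asymp1$, uniformly in $\delta$. Each factor $V_m$ changes the velocity by $x^{m+1}+x^{m-1}-2x^m+O(h^\sigma)$. Therefore
\[
r'(x^{k'}-x^m)+r(x^k-x^m)=n(x^{m+1}-x^m)+n(x^{m-1}-x^m)+O(\delta).
\]
The edges at $x^m$ are linearly independent. For small $\delta$ this gives \eqref{sel}, and also $r+r'=2n+O(\delta)$.

Along the edges $\pm\omega_m$, the on-shell condition says that $r^2$ and $r'^2$ equal $(1+O(\delta))\re z/E_*$. So only $n=1$ contributes when $\re z\le3E_*+1$.

For $z\in\Omega_-$ we take complex conjugates. This replaces $K$ by $-K$ and $n$ by $-n$, so all terms are negligible. Then $\cT^2\equiv0$, which settles $\Omega_-$. From now on $z\in\Omega_+$.

\emph{Step 3: the round trip.} Let $\cT'$ be the compression of $\cT$ to $\bigoplus_{m\ge1}L^2(B_m)$. By \eqref{sel}, $\cT'^{\,2d}\equiv0$, so $1+\cT'$ has a tempered inverse. Only the path $0,1,\dots,d,\dots,1,0$ contributes to the Schur complement on $L^2(B_0)$. The latter is thus $\equiv1-\cL$, where
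\[
\cL=T_0RT_1R\cdots T_{d-1}RT_dRT_{d-1}\cdots RT_1R\psi_0 .
\]
We regard $\cL$ as an operator on $L^2(\R^d)$.

Suppose that $\re z\ge3E_*$. On-shell waves between $B_0$ and $B_1$ have $r\ge1.6$, so they gain $e^\phi\le g^{3/4}$. By \eqref{sup}, $\psi_1R\psi_0$ and $\psi_0R\psi_1$ are $O(h^{-d/2}g^{3/4})$. Hence
\[
\|\cL\|\lesssim h^{14d^2}h^{-(2d-2)}h^{-d}g^{3/2}=h^{2d^2-3d+2}\to0 .
\]
It remains to treat the strips $|\re z-E|\le1$ with $E\le3E_*$. Each component of $\bigcup D(z_j,h^L)$ lies in one of them. There we may replace $T_m$ by $V_m$ in $\cL$ for $m\ge1$.

\emph{Step 4: the channels decouple.} Expand $\cL e_\xi$. A term picks $b_m\in A$ from $V_m$ on the way out, an index $j$ from $V_d$, and $b_m'\in A$ on the way back. It is negligible unless the carriers on all edges have energy $\re z+O(\rho)$.

Subtracting $2b$ from a transversal coordinate $y$ changes the energy by $2\hbar b(b-y)$. So the $(m+1)$-th coordinate of $\xi$ is $b_m+O(\rho)$. After the reflection at $V_d$ this coordinate is $2\xi_{j,m+1}-b_m+O(\rho)$, and it must be $b_m'+O(\rho)$. By \eqref{ap}, $b_m=b_m'=\xi_{j,m+1}$.

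Write $\xi=\xi_j+\theta$. The carriers are then $\pm S_m\xi_j+\theta$. Conservation of energy at $V_d$ gives $v(S_{d-1}\xi_j)\cdot\theta=O(\rho)$, hence also $\theta_1=O(\rho)$. Thus $|\theta|\le C_1\rho$ and $|E_j-\re z|\lesssim\rho$.

Let $\Pi_j=\one(|D-\xi_j|\le C_1\rho)$, $J_E=\{j:|E_j-E|<\frac12h^{-\sigma}\}$ and $\Pi=\sum_{j\in J_E}\Pi_j$. We have shown that $\cL\equiv\cL\Pi$. The last factor $T_0$ produces carriers $-\xi_j+\theta+2(\xi_{i_1}+\dots+\xi_{i_n})$. Such a term survives $\Pi_k$ only if $n=1$ and $\xi_j+\xi_k=2\xi_{i_1}+O(\rho)$. By \eqref{ap} this forces $\xi_j'=\xi_k'$. For $j,k\in J_E$ it follows that $j=k=i_1$.

Since $1-\cL\Pi=(1-\Pi\cL\Pi)(1-(1-\Pi)\cL\Pi)$ and the last factor is unipotent, we are reduced to the orthogonal sum of the operators $1-\cL_j$, $j\in J_E$. Here $\cL_j=\Pi_j\cL\Pi_j$.

\emph{Step 5: each channel has almost rank one.} For $|\theta|\le C_1\rho$ a single term survives in $\Pi_j\cL e_{\xi_j+\theta}$. Its carriers have velocities $\pm\omega_m+O(h^\sigma)$ and energies $E_j\pm\omega_m\cdot\theta+O(h^\sigma\rho)$. Apply Lemma \ref{wkb}(b) on each edge, with $K=0$ except on $[x^0,x^1]$. On that edge, in either direction, $e^\phi$ equals $1$ on the initial ball and $g(1+O(h^\sigma\ell))$ on the final ball, in every $C^k$ norm. The two factors $g$ cancel $\eta^{2d}$. Since $e_\theta G_{\omega,s-\omega\cdot\theta}=G_{\omega,s}e_\theta$, the surviving term is
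\[
w_je_{\xi_j}\cK(z-E_j)e_\theta+O(h^\sigma\rho),
\]
where $\cK(s)=\chi_0G_{-\omega_0,s}\chi_1\cdots G_{-\omega_{d-1},s}\chi_dG_{\omega_{d-1},s}\cdots\chi_1G_{\omega_0,s}\psi_0$.

The $d$ travel times from $B_0$ to $B_d$ are linear coordinates for the displacement, and their sum is its first coordinate. The cutoffs at the corners equal one. So $\cK(s)$ has the rank-one kernel
\[
(-1)^d4^{1-d}\chi_0(x)\psi_0(\tilde x)\int e^{is(2y_1-x_1-\tilde x_1)}\chi_d(y)\,dy .
\]
It tends to zero as $s\to\infty$ with $\im s\ge0$, so these operators form a precompact family. Therefore the cutoffs $\one(|D|\le C_1\rho)$ change $\cK(s)$ by $o(1)$. By \eqref{sup} and $h^\sigma\rho^{1+d/2}\to0$,
\[
e_{-\xi_j}\cL_je_{\xi_j}=w_j\cK(z-E_j)+\mathcal E_j(z,w),\qquad\|\mathcal E_j\|=o(1).
\]
After division by $1-\mathcal E_j$, we have a rank-one perturbation of the identity with determinant
\[
F_j=1-w_j\kappa_j(z,w),\qquad\kappa_j(z,w)=\kappa(z-E_j)+o(1),\qquad\kappa(s)=\Tr\cK(s).
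\]
Here $\kappa_j$ is holomorphic in $(z,w)$.

\emph{Step 6: choice of $w$.} The function $\kappa(s)/\kappa(0)$ is the Fourier transform of a smooth probability density with compact support in $(0,\infty)$. Thus $\kappa'(0)\ne0$. In $\im s\ge0$, we have $\sup|\kappa|<|\kappa(0)|$ outside any neighbourhood of $0$. So for small $c_0$,
\[
|1-\kappa(s)/\kappa(s_0)|\gtrsim\min(1,|s-s_0|)\qquad(|s_0|\le c_0,\ \im s\ge0).
\]
On the polydisc $\max|w_j|<4/|\kappa(0)|$, the map $w\mapsto(1/\kappa_j(z_j,w))_j$ is within $o(1)$ of a constant. By Cauchy's estimate on complex lines, it is a contraction of the polydisc of half that radius in the maximum norm. Its fixed point is continuous in $\z$ and gives $F_j(z_j)=0$. By Rouch\'e's theorem and the minimum principle this zero is simple, and $|F_j(z)|\gtrsim\min(1,|z-z_j|)$. Since $\|(1-\cL_j)^{-1}\|\lesssim1+|F_j|^{-1}$, the lemma follows.
\end{proof}

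\subsection{Proof of Proposition \ref{p1}}
Use Lemma \ref{res} with $4dC_0$ in place of $C_0$, and put
\[
\mu=4t/c_0,\qquad\hbar=\max\big(4d\mu,\ \min(N^{-1/(d-1)},t^{5\sigma})\big).
\]
Cover $[\frac12,1]$ by $O(t^{-\sigma})$ windows of length $ct^\sigma$. For each window choose $h\in[\mu/2,2\mu]$ so that $\mu E_*$ is its centre.

Order the $E_j$ in a window and sort them by residues of their rank. This gives $O(Nt^{-\sigma})$ classes that are $\mu h^{-\sigma}$-separated. Each bump takes up to $|A|^{d-1}$ classes, one for each value of $\xi'$. Since $N\hbar^{d-1}\lesssim1+Nt^{d-1}$, we need $O(t^{-3d\sigma}(1+Nt^{d-1}))$ bumps in total.

Now pass to the variables $X$, in which $\mu(P+V)=-\Delta+\mu V$. The ball $Q$ becomes an ellipsoid of diameter $O(1/t)$ and volume
\[
O(t^{-q_d}\hbar^{-\frac{d-1}2})=O\big(t^{-3d\sigma}\min(t^{-d},N^{1/2}t^{-q_d})\big).
\]
This gives (i) if $6d\sigma\le\eps$. Property (ii) is Lemma \ref{res}, together with a Neumann series for large $|\im z|$. \qed

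\subsection{Proof of Proposition \ref{p2}}
Here a single channel carries all the eigenvalues, and one mirror is very long.

\emph{Step 1: reduction.} Put $\mu=t^{(1-p)/2}$, $\nu=2/(1-p)$, $\hbar=h^{4\sigma}$ and $r_0=h^{-5\sigma}$. Cover $I$ by $O(\mu^{-\sigma})$ windows, choose $h\asymp\mu$ so that $\mu E_*$ is the centre of the window, and divide the points by $\mu$. The sum of their imaginary parts is then at most $\mu$. They split into $O(\mu^{-7\sigma})$ sets $\{z_1,\dots,z_n\}$ with
\[
\im z_i\ge h^\nu,\qquad\sum\im z_i\le1/r_0,\qquad z_i\in\bigcup_jD(E_j,1/(4r_0)).
\]
Here the real numbers $E_j$ are $h^{-\sigma}$-separated, and $|E_j-E_*|\le h^{\sigma-1}$.

We will find $V=O(\ell)$, supported on a subset of $B(0,h^{-C})$ of measure $O(1)$, such that all $z_i$ are eigenvalues of $P+V$. In the variables $X$ this gives $\sum\|V_b\|_{L^q}^q\lesssim\mu^{q-q_d-(2d+8)\sigma}$. For small $\sigma$ the proposition follows.

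\emph{Step 2: a strong echo.} Keep $u$ and $\chi_1$, but let $g=h^{-K}$, with $K\ge3$ to be chosen last. Put
\[
\xi_j=(E_j/E_*)^{1/2}\xi_*,\qquad V_1=g^{-1}\chi_1\sum_je_{-2\xi_j}.
\]
Let $|z-E_j|<1/r_0$ and $\im z>0$. With $T_1=V_1-V_1RV_1+\cdots$ we have
\[
R':=(P+U+V_1-z)^{-1}=R_0-R_0TR_0,\qquad T=U-URU+(1-UR)T_1(1-RU).
\]

Let $f,f'$ be bounded in every $C^k(Q)$, and expand $\int e_{\xi_j}f'\,T(e_{\xi_j}f)$ using $R^t=R$ and Lemma \ref{wkb}. All terms oscillate at frequency $\gtrsim h^{-\sigma}$ and are negligible, except the one coming from the summand $g^{-1}\chi_1e_{-2\xi_j}$ of $T_1$. The amplitude of $(1-RU)e_{\xi_j}f$ is $O(g\ell)$ on $B_1$. If $f=1+O(h^\sigma)$, it is $g(1+O(h^\sigma\ell))$, because $1-e^\phi G_{v,0}(e^{-\phi}U)=e^\phi$. Hence
\begin{equation}\label{echo}
g^{-1}\int e_{\xi_j}f'\,T(e_{\xi_j}f)=O(\ell^2).
\end{equation}
If $f,f'=1+O(h^\sigma)$, the left side is $A_*+O(h^\sigma\ell)$, where $A_*=\int\chi_1>0$.

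Let $M$ be a large integer, and let $Y$ be the thin tube of points
\[
y=-r\omega_0+(0,y'),\qquad r_0\le r\le h^{-3\nu},\quad|y'|\le h^M.
\]
The kernel of $R_0$ is expressed by a Hankel function of $\sqrt{2z}\,|x-y|_h$, where $|x|_h^2=\sum x_i^2/h_i$. We have
\[
|r\omega_0+x|_h^2=2E_*\Big(r+\frac{\xi_*\cdot x}{2E_*}\Big)^2+\min_{r'\in\R}|x-r'\omega_0|_h^2 ,
\]
and the last term is a quadratic form of size $O(1/\hbar)$. Put $k=2\sqrt{E_*z}$. The Hankel asymptotics give, for $y\in Y$ and with all derivatives in $x\in Q$,
\[
R_0(x,y)=c_hr^{-\frac{d-1}2}e^{ikr}e_{\xi_j}(x)\Big(\sum_{m<M}(\hbar r)^{-m}f_m(x,z)+O(h^{\sigma M})\Big).
\]
Here $c_h^{\pm1}$ are tempered constants, the $f_m$ are bounded and holomorphic in $z$, and $f_0=1+O(h^\sigma)$. By \eqref{echo}, the kernel of $R'-R_0$ on $Y\times Y$ is
\begin{equation}\label{ker}
-gc_h^2(r\tilde r)^{-\frac{d-1}2}e^{ik(r+\tilde r)}\Big(\sum_{m,m'<M}\frac{A_{mm'}(z)}{(\hbar r)^m(\hbar\tilde r)^{m'}}+O(\ell^2h^{\sigma M})\Big),
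\end{equation}
where $A_{mm'}=O(\ell^2)$ and $A_{00}=A_*+O(h^\sigma\ell)$.

\emph{Step 3: interpolation.} Note that $dk/dz=1+O(h^\sigma)$. Let $k_i$ correspond to $z_i$, and let $\mathcal D$ be the image of the union of the half-discs $|z-E_j|<1/r_0$, $\im z>0$. The Blaschke product $\mathcal B(k)=\prod(k-k_i)/(k-\bar k_i)$ satisfies $|\mathcal B|\asymp1$ on $\partial\mathcal D$, since $\sum\im k_i\lesssim1/r_0$. Also $|\mathcal B'|\lesssim h^{-2\nu}$ for $\im k\ge0$.

Let $\mathcal R$ be the span of the functions $(k-\bar k_i)^{-1}$, with the supremum norm on $\im k\ge0$. For $\varphi\in H^\infty(\mathcal D)$, the element of $\mathcal R$ that agrees with $\varphi$ at all $k_i$ is
\[
\mathcal I\varphi(k)=\frac1{2\pi i}\int_{\partial\mathcal D}\frac{\varphi(s)}{\mathcal B(s)}\,\frac{\mathcal B(s)-\mathcal B(k)}{s-k}\,ds .
\]
The last quotient is $O(\min(h^{-2\nu},|s-k|^{-1}))$. Hence $\|\mathcal I\varphi\|\lesssim\ell\sup|\varphi|$.

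Let $\varphi\in\mathcal R$ with $\|\varphi\|\le\ell^2$, and write $e^{2ikr_0}\varphi(k)=\int_{r_0}^\infty w(r)e^{2ikr}dr$. In the lower half-plane $|\varphi|\le\ell^2|\mathcal B|$, by the maximum principle. The function $\mathcal B$ is bounded on the boundary of $\{|k|\le C/h,\ \im k\le-ch^{2\nu}\}$, which encloses the poles. Fourier inversion along this contour gives
\[
|w(r)|\lesssim\ell^2h^{-1}e^{-ch^{2\nu}(r-r_0)} .
\]
Put $\varphi_m(k)=\int_{r_0}^{h^{-3\nu}}w(r)e^{2ikr}(\hbar r)^{-m}dr$. Then $e^{-2ikr_0}\varphi_0\equiv\varphi$ for $\im k\ge0$. Since $\varphi_{m+1}(k)=\frac2\hbar\int_0^\infty\varphi_m(k+is)\,ds$, induction gives
\begin{equation}\label{mom}
|\varphi_m(k)|\lesssim\ell^2h^{\sigma m}e^{-2r_0\im k}.
\end{equation}

\emph{Step 4: the long mirror.} Let $\upsilon$ be the area of the cross-section $\{|y'|\le h^M\}$, and put
\[
W=-(gc_h^2\upsilon)^{-1}r^{d-1}w(r)\one_Y,\qquad\mathcal Y_m=r^{-\frac{d-1}2}e^{ikr}(\hbar r)^{-m},\qquad\mathcal X_m=-gc_h^2W\mathcal Y_m .
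\]
By \eqref{ker}, on $L^2(Y)$ we have
\[
1+WR'=1+\mathcal E+\sum_{m,m'}\mathcal X_mA_{mm'}\mathcal Y_{m'}^t,\qquad\int_Y\mathcal Y_{m'}\mathcal X_m=\varphi_{m+m'} .
\]
The factors $\upsilon$ cancel in the bound $\|\mathcal X_m\|\|\mathcal Y_{m'}\|\le h^{-C_2}$, so $C_2$ depends only on $d$ and $\nu$. In the same way, and by \eqref{lap}, $\|\mathcal E\|\lesssim\ell^2h^{\sigma M-C_2}+g^{-1}h^{-C(M)}$. Choose first $M$ and then $K$ so large that $\|\mathcal E\|\le h^{C_2+1}$, $|Y|\le1$ and $|W|\le1$.

Then $z$ is an eigenvalue of $P+U+V_1+W$ whenever the finite-rank determinant $F=\det((1+\mathcal E)^{-1}(1+WR'))$ vanishes. By \eqref{mom},
\[
F(k)=1+A_*e^{2ikr_0}\varphi(k)+o(1)\quad\text{on }\mathcal D,
\]
uniformly in $\varphi$. Since $|e^{-2ikr_0}|\lesssim1$ on $\mathcal D$, the continuous map
\[
\varphi\mapsto\varphi-\mathcal I(A_*^{-1}e^{-2ikr_0}F)
\]
has values of norm $O(\ell)$. It therefore maps the ball $\|\varphi\|\le\ell^2$ into itself. At a Brouwer fixed point, $F(k_i)=0$ for all $i$. \qed

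\section{Technical tools}

\subsection{A degree argument}

\begin{lemma}\label{tune}
Let $\nu\ge1$ and $L=4\nu+6$, and let $t_0$ be small in terms of $\nu$. Let $\zeta_1,\dots,\zeta_n$ satisfy $0<t_j:=|\im\zeta_j|\le t_0$ and $\#\{j:t_j\ge t\}\le t^{-\nu}$ for all $t\le t_0$. Let $H(\z)$ be Schr\"odinger operators with decaying potentials that depend continuously in $L^\infty$ on $\z\in\prod\overline D(\zeta_j,t_j/2)$. Assume that each component of $\cO(\z)=\bigcup D(z_j,t_j^L)$ contains as many eigenvalues as points $z_j$. Then for some $\z$ the eigenvalues in $\cO(\z)$ are exactly $\zeta_1,\dots,\zeta_n$.
\end{lemma}

\begin{proof}
Let $M\ge\nu+2$. The discs $D(z_k,t_k^M)$ meeting $D(z_j,t_j/4)$ have $t_k\asymp t_j$, and there are $O(t_j^{-\nu})$ of them. So the component of $\bigcup D(z_k,t_k^M)$ containing $z_j$ has diameter at most $t_j^{M-\nu-1}$. In particular, the eigenvalues in $\cO(\z)$ can be labelled so that $|\lambda_j-z_j|\le t_j^{3\nu+5}$.

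The polynomials $\pi_0=\prod(z-z_j)$ and $\pi_1=\prod(z-\lambda_j)$ depend continuously on $\z$. Outside $\bigcup D(z_k,t_k^{2\nu+4})$,
\[
|\pi_1/\pi_0-1|\le\exp\Big(\sum t_k^{\nu+1}\Big)-1<1 .
\]
By Rouch\'e's theorem, each $\pi_\theta=(1-\theta)\pi_0+\theta\pi_1$, $0\le\theta\le1$, has a root within $t_j^{\nu+3}$ of every $z_j$.

By the pigeonhole principle, choose $r_j\in[t_j/4,t_j/2]$ so that $\partial D(\zeta_j,r_j)$ has distance at least $t_j^{\nu+2}$ from all $\zeta_k$. On the boundary of $\prod D(\zeta_j,r_j)$ we then have $\pi_\theta\ne\prod(z-\zeta_j)$. Hence the coefficients of $\pi_\theta-\prod(z-\zeta_j)$ define maps into $\C^n$ whose degree is independent of $\theta$. For $\theta=0$ the map is holomorphic and has a zero, so the degree is positive. The map for $\theta=1$ therefore has a zero.
\end{proof}

\subsection{A lower bound for holomorphic functions}

\begin{lemma}\label{lower}
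Let $f$ be holomorphic with $|f|\le1$ in the unit disc. If $f$ has no zero within distance $r\le1$ of a point $\zeta$ of the disc, then
\[
\log|f(\zeta)|\ge\frac{C\log(2/r)}{1-|\zeta|}\log|f(0)| .
\]
\end{lemma}

\begin{proof}
For the zero-free factor of $f$ this is Harnack's inequality. For a Blaschke factor $b$ with zero $a$, we have $-\log|b(0)|\ge1-|a|$ and
\[
-\log|b(\zeta)|=\tfrac12\log\Big(1+\frac{(1-|\zeta|^2)(1-|a|^2)}{|\zeta-a|^2}\Big).
\]
The right side is always at most $\log(2/r)$. If $1-|a|\le\frac12(1-|\zeta|)$, it is at most $8(1-|a|)/(1-|\zeta|)$. Sum over the zeros.
\end{proof}

\end{document}
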